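\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\HC}{\mathcal{H}^{\mathbb{C}}}
\newcommand{\eps}{\varepsilon}

\title[Explicit Loops in the Horseshoe Locus]
{Explicit Loops in the Horseshoe Locus \\ of the Complex H\'{e}non Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without a computer, of Arai's results that the
H\'{e}non family has real parameters of type-3, as Hubbard conjectured, and
that the monodromy group of the complex horseshoe locus has an element of
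infinite order. Our loops are round circles near the Chebyshev parameter,
where the orbits that matter are described by a cosine. The proof also shows
that type-3 parameters realize infinitely many non-conjugate real dynamical
systems. It does not locate the four particular parameter intervals found by
Arai's computation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Hubbard's conjectures on the horseshoe locus of the
complex H\'{e}non map
\[
 H_{a,c}(x,y) = (x^2 + c - ay,\ x), \qquad a, c \in \mathbb{C},\ a \ne 0 .
\]
We recall them from Bedford and Smillie \cite{BS} and Arai \cite{Arai}.

Let $K_{a,c} \subset \mathbb{C}^2$ be the set of points with bounded two-sided
orbit, and put $K^{\mathbb{R}}_{a,c} := K_{a,c} \cap \mathbb{R}^2$. The
\emph{horseshoe locus} $\HC$ consists of the parameters for which
$H_{a,c}|K_{a,c}$ is uniformly hyperbolic and topologically conjugate to the
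shift $\sigma$ on $\Sigma_2 = \{0,1\}^{\mathbb{Z}}$. Extending the real theorem
of Devaney and Nitecki \cite{DN}, Hubbard and Oberste-Vorth showed that $\HC$
contains
\[
 \mathrm{HOV} := \{(a,c) \in \mathbb{C}^2 : |c| > 2(1+|a|)^2,\ a \ne 0\}
\]
(see \cite{OV, MNTU}). We write $\HC_0$ for the component of $\HC$ in which
this set lies.

A real parameter in $\HC$ is of \emph{type-1} if $K^{\mathbb{R}}_{a,c}$ is
itself a full horseshoe, of \emph{type-2} if $K^{\mathbb{R}}_{a,c}$ is empty,
and of \emph{type-3} in the remaining case. Only the first two types occur in
$\mathrm{HOV}$.

\begin{conjecture}[Hubbard]
Some real parameter is of type-3.
\end{conjecture}

The second conjecture is about loops. On the convex set
\[
 B := \{(a,c) \in \mathbb{R}^2 : a > 0,\ c < -2(1+a)^2\} \subset \mathrm{HOV}
\]
the horseshoe is real, and a conjugacy $h_0: K_{a,c} \to \Sigma_2$ is obtained
by recording along the orbit a $0$ when $x > 0$ and a $1$ when $x < 0$
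\cite{DN, BS}. Any point of $B$ may therefore serve as the basepoint. Along a
loop $\gamma:[0,1] \to \HC_0$ based in $B$, the map $h_0$ extends to a
continuous family of conjugacies $h_t: K_{\gamma(t)} \to \Sigma_2$. The
\emph{monodromy} $\rho(\gamma) := h_1 \circ h_0^{-1}$ belongs to the group
$\Aut(\Sigma_2)$ of homeomorphisms commuting with $\sigma$, and the monodromies
form a subgroup $\Gamma$. Another choice of $h_0$ gives a conjugate subgroup.
Turning $c$ once around a large circle in $\mathrm{HOV}$ shows that $\Gamma$
contains the map $\iota$ which exchanges the two symbols \cite{BS}.

\begin{conjecture}[Hubbard]
$\Gamma = \Aut(\Sigma_2)$.
\end{conjecture}

Arai \cite{Arai} proved Conjecture~1 and, in the direction of Conjecture~2,
showed that $\Gamma$ has an element of infinite order. He verified
hyperbolicity on regions of four slices $a = \text{const}$ by interval
arithmetic, in about $5600$ hours of processor time, and followed a partition
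around four loops by a second computation. We know of no other proof. Lipa
\cite{Lipa} proposed a conjectural rule for the monodromy of such loops, and
Ishii and Richards \cite{IR} proved an analogue of it in the degenerate case
$a = 0$. The recent account of Cuezva \cite{Cuezva} still lists, apart from
$\iota$, only Arai's four examples and their conjugates by $\iota$ as the single
marker automorphisms known to lie in $\Gamma$.

We now state our results. For $n \ge 2$, let $\tau_n: \Sigma_2 \to \Sigma_2$ be
the map that changes the symbol $s_j$ exactly when
\[
 s_{j-1} = 1 \quad\text{and}\quad s_{j+1} \cdots s_{j+n+1} = 10^n .
\]
Thus $\tau_n$ exchanges the words $1010^n$ and $1110^n$, and
$X_n := \Fix(\tau_n)$ is the subshift in which both are forbidden. Put
\[
 c_n := -2 + \frac{3\pi^2 - 12\sqrt{2} + 1}{8}\, 4^{-n}, \qquad
 I_n := \{4^{-n}\} \times [c_n - 8^{-n},\ c_n + 8^{-n}].
\]

\begin{theorem}\label{THM:type3}
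Conjecture~1 is true. For all sufficiently large $n$, every $(a,c) \in I_n$
lies in $\HC_0$ and is of type-3, and $H_{a,c}|K^{\mathbb{R}}_{a,c}$ is
topologically conjugate to $\sigma|X_n$. These subshifts are pairwise
non-conjugate.
\end{theorem}

\begin{theorem}\label{THM:infinite}
The group $\Gamma$ is infinite and has an element of infinite order. For all
sufficiently large $n$ it contains $\tau_n$, and $\iota\tau_n$ is such an
element.
\end{theorem}

These statements contain Theorem~2 of \cite{Arai} and the existence assertion of
its Theorem~1. They also confirm Hubbard's further prediction, reported in
\cite{Arai}, that type-3 parameters display infinitely many different real
dynamics. In one respect we obtain less. Arai's Theorem~1 also names four
intervals of type-3, at $a = \pm 1$, $0.25$ and $-0.375$. Our argument needs
$a$ to be small and does not reprove those numerical examples, and we have not
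computed how large $n$ must be. The map $\tau_2$ is the monodromy of Arai's
loop at $a = 0.25$. All the $\tau_n$ are among the pruning automorphisms of
Mendoza \cite{Mendoza}, who gave numerical evidence that $X_3$ occurs.

The idea of the proof is as follows. For $(a,c)$ near $(0,-2)$, bounded orbits
stay close to the segment $[-2,2]$, and hyperbolicity can fail only through
close visits to $x = 0$. An orbit arrives there either from $\sqrt2$ or from
$-\sqrt2$. We choose the parameter so that orbits from $\sqrt{2}$ must miss a
gap of width about $\sqrt{a}$ around $0$, and so that an orbit from $-\sqrt2$
which came too close to $0$ would land in this same gap $n+1$ steps later.

Separating the visits by their past corresponds to the ``herds'' of
\cite{Lipa}. Obtaining hyperbolicity by placing a fold in a gap is a classical
idea in real dynamics \cite{PT}. So is recovering the expansion lost near $0$
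during the following stay near $2$ \cite{BC, CLR}. Beyond the facts on
$\mathrm{HOV}$ recalled above, we use only the cone criterion and the
structural stability of hyperbolic sets.

In Section~\ref{SEC:proofs} we define the loops and deduce the theorems from two
statements about them. These are proved in Sections~\ref{SEC:hyperbolicity}
and~\ref{SEC:monodromy}.

\section{Proofs}\label{SEC:proofs}

From now on $n$ is sufficiently large, and
\[
 \eps := 2^{-n}, \qquad a := \eps^2 = 4^{-n}.
\]
Fix a real number $r$ with $|r - \pi^2/4| \le \frac23\eps$. For $0 \le t \le 1$
set
\[
 \zeta := -re^{2\pi i t}, \qquad
 \lambda := \tfrac32(\zeta - \sqrt2) + \tfrac18, \qquad
 \gamma_n(t) := (a,\ -2 + a\lambda).
\]
Then $|\lambda| < 6$. At $t = 0$ and $t = 1$ we have $\lambda < -5$, so the loop
is based in $B$. As $r$ runs through its range, $\gamma_n(1/2)$ runs through
$I_n$.

\begin{lemma}\label{LEM:hyp}
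The set $K_{\gamma_n(t)}$ is uniformly hyperbolic for every $t$.
\end{lemma}

The proof is given in \S\ref{SEC:hyperbolicity}.

Recall that a locally maximal hyperbolic set is structurally stable: it has a
neighborhood in which the maximal invariant set of each $C^1$-nearby map is
hyperbolic and conjugate to it, by a conjugacy depending continuously on the
map \cite[Chapter~8]{Shub}. This applies to $K_{a,c}$ whenever it is
hyperbolic. Indeed, the supremum $R$ of $|x|$ on $K_{a,c}$ satisfies
$R^2 \le |c| + (1+|a|)R$. Hence $K_{a,c}$ is compact, is the maximal invariant
set in each of its bounded neighborhoods, and depends upper semicontinuously on
the parameter. Lemma~\ref{LEM:hyp} thus shows that the horseshoe at
$\gamma_n(0)$ persists along the loop, so $\gamma_n$ lies in $\HC_0$.

We call a continuous path $z(t) \in K_{\gamma_n(t)}$ a \emph{continuation}.
Since $\Sigma_2$ is totally disconnected, the continuations are exactly the
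paths $h_t^{-1}(s)$ with $s \in \Sigma_2$. Two of them which agree at one time
agree at all times.

\begin{proposition}\label{PROP:monodromy}
$\rho(\gamma_n) = \tau_n$.
\end{proposition}

This is proved in \S\ref{SEC:monodromy}. We can now derive the theorems.

\begin{proof}[Proof of Theorem~\ref{THM:type3}]
We use the reflection argument of \cite{BS} and \cite[Theorem~3]{Arai}. Let
$z(t) = h_t^{-1}(s)$. Since $\overline{\gamma_n(1-t)} = \gamma_n(t)$, the path
$\overline{z(1-t)}$ is also a continuation. It agrees with $z(t)$ at $t = 1/2$
if and only if it does so at $t = 0$. As $z(1)$ is real, this says that $z(1/2)$
is real if and only if $z(1) = z(0)$, that is, $\rho(\gamma_n)(s) = s$. Hence
$h_{1/2}$ maps $K^{\mathbb{R}}_{\gamma_n(1/2)}$ onto $X_n$.

The subshift $X_n$ contains the constant sequences. If $m > n$, then
$X_n \subset X_m$, and the periodic sequence with repeating block $1110^n$ lies
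in $X_m \setminus X_n$. So $\sigma^{n+3}$ has fewer fixed points in $X_n$ than
in $X_m$ or in $\Sigma_2$, and $X_n$ is conjugate to neither.
\end{proof}

As in \cite{Arai}, and originally in Hedlund \cite{Hedlund}, the element of
infinite order is the product of $\iota$ with an exchange of two words.

\begin{proof}[Proof of Theorem~\ref{THM:infinite}]
Both $\iota$ and $\tau_n$ lie in $\Gamma$. Given
$u \in (\mathbb{Z}/2)^{\mathbb{Z}}$, form a point of $\Sigma_2$ by concatenating
blocks of length $n$, the $m$-th block being
\[
 1^{n-2}\,u_m\,1 \quad (m \text{ even}), \qquad
 0^{n-2}\,(1-u_m)\,0 \quad (m \text{ odd}).
\]
In this sequence the word $0^n$ occurs only as an odd block with $u_m = 1$.
Hence $\tau_n$ preserves the set of such sequences, and acts by
$u_m \mapsto u_m + u_{m+1}$ for all even $m$. Symmetrically, $\iota\tau_n\iota$
acts by the same rule for all odd $m$.

Start with the $u$ whose only non-zero entry is $u_1$, and apply $\tau_n$ and
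$\iota\tau_n\iota$ alternately. Each application moves the leftmost non-zero
entry one place to the left. Thus $(\iota\tau_n)^2$ has an infinite orbit.
\end{proof}

\section{Hyperbolicity}\label{SEC:hyperbolicity}

A point $(x_0, x_{-1})$ of $K_{\gamma_n(t)}$ corresponds to a bounded sequence
$(x_j)_{j \in \mathbb{Z}}$ with
\begin{equation}\label{EQ:rec}
 x_{j+1} = x_j^2 - 2 + a(\lambda - x_{j-1}).
\end{equation}
We call such a sequence an \emph{orbit}. A shift of an orbit is again an orbit.
The symbols $O$ and $o$ refer to $n \to \infty$, and are uniform in $r$, $t$,
the orbit and the indices.

We first confine all orbits to a thin ellipse around $[-2,2]$.

\begin{lemma}\label{LEM:ellipse}
Every orbit satisfies $|x_j - 2| + |x_j + 2| \le 4 + 6a$. In particular,
\[
 |x_j| \le 2 + 3a, \qquad \Im x_j = O(\eps), \qquad
 x_{j+1} = x_j^2 - 2 + O(a).
\]
\end{lemma}

\begin{proof}
Let $E_j := |x_j - 2| + |x_j + 2|$ and $E := \sup_j E_j \ge 4$. Since
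$2|x_{j-1}| \le E$, the parallelogram law and \eqref{EQ:rec} give
\[
 \tfrac12 E_j^2 - 4 = |x_j^2 - 4| + |x_j^2| \le E_{j+1} + a(12 + E).
\]
Taking suprema, $(E-4)(E+2) \le 2a(12+E) \le 6a(E+2)$.
\end{proof}

To measure how an orbit passes by $0$, we attach to it the number
\[
 w := \frac{x_0^2}{a} + \zeta - \sqrt2 - x_{-1} + \frac{x_0}{4}.
\]
Note that $w = O(1)$ if and only if $x_0 = O(\eps)$. From
$x_{-1}^2 = 2 + x_0 + O(a)$ we get $x_{-1} = \pm\sqrt2 + O(|x_0| + a)$ when
$\pm\Re x_{-1} \ge 0$. Therefore
\begin{align}
 x_0^2/a &= w - \zeta + 2\sqrt2 + O(|x_0| + a)
   && \text{if } \Re x_{-1} \ge 0, \label{EQ:plus}\\
 x_0^2/a &= w - \zeta + O(|x_0| + a)
   && \text{if } \Re x_{-1} \le 0. \label{EQ:minus}
\end{align}

The next lemma explains the definition of $w$. The constants in its conclusion
depend on the one in its hypothesis, which will always be absolute.

\begin{lemma}\label{LEM:cos}
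If $x_0 = O(\eps)$, then $\Re w = |w| + O(na)$ and
\[
 \Re x_k = 2\cos\bigl(2^{k-n-1}\sqrt{|w|}\bigr) + O(na)
 \qquad (2 \le k \le n+1).
\]
\end{lemma}

\begin{proof}
Put $\kappa := (2-\lambda)/3$. Three steps of \eqref{EQ:rec} give
\begin{align*}
 x_1 + 2 &= x_0^2 + a(\lambda - x_{-1}) = O(a),\\
 x_2 - 2 &= -4(x_1 + 2) + a(\lambda - x_0) + O(a^2) = O(a),\\
 x_3 - 2 &= 4(x_2 - 2) + a(\lambda + 2) + O(a^2) = a\kappa - 16aw + O(a^2),
\end{align*}
where the last equality uses $\zeta - \sqrt2 = \frac23\lambda - \frac1{12}$.

We compare $x_k$ with $p_k := 2\cos(2^{k-n-1}\sqrt{w})$, which satisfies
$p_{k+1} = p_k^2 - 2$ and $p_3 = 2 - 16aw + O(a^2)$. For $2 \le k \le n+1$ both
$p_k$ and $x_k$ equal $2 + O(4^{k-n})$. For $p_k$ this is clear, and for $x_k$
it follows by iterating $|x_{k+1} - 2| \le (4+3a)|x_k - 2| + O(a)$. By
\eqref{EQ:rec}, the differences $d_k := x_k - p_k - a\kappa$ satisfy
\[
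 d_{k+1} = (x_k + p_k)\,d_k + a\kappa\,(x_k + p_k - 4) + a\,(2 - x_{k-1}).
\]
So for $D_k := 4^{n-k}|d_k|$ we have $D_3 = O(a)$ and
\[
 D_{k+1} \le \bigl(1 + O(4^{k-n})\bigr) D_k + O(a) \qquad (3 \le k \le n).
\]
The product of the factors $1 + O(4^{k-n})$ is bounded, so $D_k = O(na)$. Hence
$x_k = p_k + O(na)$ for $3 \le k \le n+1$, and trivially also for $k = 2$.

Write $\sqrt{w} = \theta + i\eta$. By Lemma~\ref{LEM:ellipse} applied to
$x_{n+1}$,
\[
 4\cosh\eta = |p_{n+1} - 2| + |p_{n+1} + 2| \le 4 + O(na),
\]
so $\eta^2 = O(na)$. It follows that $\Re w$ and $|w|$ both equal
$\theta^2 + O(na)$, and that $\Re p_k = 2\cos(2^{k-n-1}\theta) + O(na)$. As
$u \mapsto \cos\sqrt{u}$ is Lipschitz on $[0,\infty)$, the lemma follows.
\end{proof}

The error $O(na)$ is $o(\eps)$, which is small enough to detect the gaps
described in the introduction.

\begin{lemma}\label{LEM:gap}
Every orbit has the following properties.
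\begin{enumerate}
 \item[(i)] If $\Re x_{-1} \ge 0$, then $|\Re x_0| > \eps/2$.
 \item[(ii)] $\bigl|\,|w| - \pi^2/4\,\bigr| \ge \frac34\eps$, and hence
   $\bigl|\,|w| - r\,\bigr| \ge \eps/12$.
 \item[(iii)] $|x_j|^2 \ge \eps^3/13$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $|\Re x_0| \le \eps/2$, then $x_0 = O(\eps)$ by Lemma~\ref{LEM:ellipse}.
Now \eqref{EQ:plus} and Lemma~\ref{LEM:cos} give
\[
 \tfrac14 \ge \Re (x_0^2/a) \ge 2\sqrt2 - \pi^2/4 - o(1).
\]
This is impossible, since $2\sqrt2 - \pi^2/4 > 0.36$.

(ii) If the first inequality fails, then $w$ is bounded and
Lemma~\ref{LEM:cos} applies. The function $2\cos\sqrt{u}$ vanishes at
$u = \pi^2/4$ with derivative $-2/\pi$. Thus
\[
 \Re x_n = \sqrt2 + o(1), \qquad
 |\Re x_{n+1}| \le \frac{3\eps}{2\pi} + o(\eps) < \frac{\eps}{2}.
\]
This contradicts (i) for the orbit shifted by $n+1$.

(iii) We may take $j = 0$, and by (i) we may assume $\Re x_{-1} < 0$. If
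$|x_0|^2 < \eps^3/13$, then \eqref{EQ:minus} gives
$|w - \zeta| \le \eps/13 + o(\eps)$. Since $|\zeta| = r$, this contradicts (ii).
\end{proof}

The map $x^2 - 2$ doubles the metric $|dx|/|4-x^2|^{1/2}$. We obtain expansion
by regularizing this metric at $\pm2$.

\begin{proof}[Proof of Lemma~\ref{LEM:hyp}]
We first find $b > 0$, depending only on $n$, such that every orbit satisfies
\begin{equation}\label{EQ:growth}
 |x_1 x_2 \cdots x_N|^2 \ge b\, 3^{-N} \qquad (N \ge 1).
\end{equation}
By Lemma~\ref{LEM:ellipse} there is an absolute constant $M > 0$ with
$|4 - x_{j+1}^2| \le |x_j|^2\,|4 - x_j^2| + Ma$. Put $m_j := |4 - x_j^2| + Ma$.
Since $|x_j|^2 + |4 - x_j^2| \ge 4$, we have $m_{j+1} \le (|x_j|^2 + Ma)\,m_j$.
Consequently
\[
 |x_1 \cdots x_N|^2 \prod_{j=1}^{N}\Bigl(1 + \frac{Ma}{|x_j|^2}\Bigr)
 \ge \frac{m_{N+1}}{m_1} \ge \frac{Ma}{9}.
\]
Call $j$ \emph{critical} if $|x_j|^2 < 4Ma$. The $j$-th factor of the product
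is at most $5/4$ if $j$ is not critical, and it is always $O(2^n)$ by
Lemma~\ref{LEM:gap}(iii). After a critical time $j$ we have
$x_{j+1} = -2 + O(a)$, and Lemma~\ref{LEM:cos} gives $\Re x_{j+k} \ge 1$ for
$2 \le k \le n - O(1)$. So critical times are at least $n - O(1)$ apart. The
product is therefore at most $O(2^n)\,(5/4)^N (2 + o(1))^N$, and
\eqref{EQ:growth} follows.

Along an orbit, the derivative of the H\'{e}non map sends the vector
$(v_j, v_{j-1})$ at $(x_j, x_{j-1})$ to $(v_{j+1}, v_j)$, where
\[
 v_{j+1} = 2x_jv_j - av_{j-1}.
\]
Define cones at $(x_j, x_{j-1})$ by
\[
 C^u := \{|v_j| \ge |x_{j-1}v_{j-1}|\}, \qquad
 C^s := \{|v_j| \le |x_{j-1}v_{j-1}|\}.
\]
Since $x_j = x_{j-1}^2 - 2 + O(a)$, one of $|x_{j-1}|$ and $|x_j|$ exceeds
$1/2$. So $|x_{j-1}x_j| \ge 10a$ by Lemma~\ref{LEM:gap}(iii). For
$(v_j, v_{j-1}) \in C^u$ this gives $a|v_{j-1}| \le |x_jv_j|/10$, and hence
\[
 |v_{j+1}| \ge 1.9\,|x_jv_j|.
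\]
Thus $C^u$ is strictly forward invariant. By \eqref{EQ:growth} and
$1.9^2 > 3$, its vectors grow at a uniform exponential rate. Passing to
complements, $C^s$ is strictly backward invariant. For
$(v_{j+1}, v_j) \in C^s$ we have $a|v_{j-1}| \ge |x_jv_j| \ge 2a|v_j|$, so
vectors of $C^s$ grow at a uniform exponential rate in backward time.

The cone criterion \cite[Corollary~6.4.8]{KH} states that a compact invariant
set is hyperbolic if it carries two such strictly invariant cone fields, one
uniformly expanded by the derivative and the other by its inverse. Applied to an
iterate, it completes the proof.
\end{proof}

\section{Monodromy}\label{SEC:monodromy}

Call an orbit \emph{inner} if $|w| < r$ and \emph{outer} if $|w| > r$. By
Lemma~\ref{LEM:gap}(ii), every orbit is one or the other, and remains so along
a continuation. At the basepoint, where orbits are real, the two kinds can be
told apart by their symbols.

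\begin{lemma}\label{LEM:inner}
At the basepoint of $\gamma_n$, the orbit whose code under $h_0$ is $s$ is inner
if and only if $s_1 \cdots s_{n+1} = 10^n$.
\end{lemma}

\begin{proof}
For an inner orbit, $x_0 = O(\eps)$ and $|w| \le \pi^2/4 - \frac34\eps$. Hence
$x_1 = -2 + O(a) < 0$, and $x_2, \dots, x_{n+1} > 0$ by Lemma~\ref{LEM:cos}.

Conversely, assume these signs. As $\lambda < -5$, equation \eqref{EQ:rec}
gives $x_k^2 > 2 + x_{k+1}$. By the half-angle formula and downward induction,
\[
 |x_k| > 2\cos(2^{k-n-2}\pi) \qquad (1 \le k \le n+1).
\]
For $k = 1$, together with Lemma~\ref{LEM:ellipse}, this gives
$x_1 = -2 + O(a)$. So $x_0 = O(\eps)$, and Lemma~\ref{LEM:cos} applies. Put
$\theta_k := 2^{k-n-1}\sqrt{|w|}$, so that $\theta_2 = o(1)$. If the orbit were
outer, Lemma~\ref{LEM:gap}(ii) would give $\theta_{n+1} \ge \pi/2 + \eps/5$.
Since the $\theta_k$ double at each step, one of them, with $2 \le k \le n+1$,
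would lie in $[\pi/2 + \eps/5,\ \pi + 2\eps/5]$. Then
$x_k \le -2\sin(\eps/5) + O(na) < 0$, a contradiction.
\end{proof}

It remains to see when $x_0$ changes sign. For orbits coming from $-\sqrt2$ it
behaves like $\eps\sqrt{w - \zeta}$, and $\zeta$ turns around $w$ exactly when
the orbit is inner.

\begin{proof}[Proof of Proposition~\ref{PROP:monodromy}]
By Lemma~\ref{LEM:gap}(iii) we have $a/|x_0| = o(1)$, so the error term in
\eqref{EQ:minus} is $o(|x_0|^2/a)$. That is,
\begin{equation}\label{EQ:root}
 w - \zeta = (1 + o(1))\, x_0^2/a \qquad \text{if } \Re x_{-1} \le 0 .
\end{equation}
Given $s \in \Sigma_2$, let $z(t) = (x_0(t), x_{-1}(t))$ be the continuation
with $h_0(z(1)) = s$. Then $\rho(\gamma_n)(s) = h_1(z(1)) = h_0(z(0))$. So
$\rho(\gamma_n)$ changes $s_0$ exactly when the real numbers $x_0(0)$ and
$x_0(1)$ have opposite signs.

Suppose the orbit is outer, and that $\Re x_0 = 0$ at some time $t$. Then
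$x_0^2 < 0$ and $x_0 = O(\eps)$, and $\Re x_{-1} < 0$ by
Lemma~\ref{LEM:gap}(i). So \eqref{EQ:root} gives $\Re(w - \zeta) < 0$. But
Lemmas~\ref{LEM:cos} and~\ref{LEM:gap}(ii) give
$\Re(w - \zeta) \ge |w| - r - O(na) > 0$. Hence $\Re x_0$ never vanishes, and
$s_0$ is unchanged.

Suppose the orbit is inner. Then $x_{-1} = \pm\sqrt2 + o(1)$ for all $t$, with a
constant sign determined by $s_{-1}$. If $s_{-1} = 0$, then $\Re x_0$ never
vanishes by Lemma~\ref{LEM:gap}(i), and $s_0$ is unchanged. If $s_{-1} = 1$,
multiply \eqref{EQ:root} by $e^{-2\pi i t}$ to obtain
\[
 r + e^{-2\pi i t}w = (1 + o(1))\,(e^{-\pi i t}x_0)^2/a .
\]
The left side has positive real part, so $\Re(e^{-\pi i t}x_0)$ never vanishes.
Its values at the endpoints are $x_0(0)$ and $-x_0(1)$, so $s_0$ is changed.

By Lemma~\ref{LEM:inner}, then, $\rho(\gamma_n)$ changes $s_0$ exactly when
$s_{-1} = 1$ and $s_1 \cdots s_{n+1} = 10^n$. Since it commutes with the shift,
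it equals $\tau_n$.
\end{proof}

\end{document}
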